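\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\begin{center}
{\large\bf Nonlinear $L^p$-$L^q$-$L^r$ estimates and the exact minimal decay
regularity for compressible Euler-Maxwell equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For the damped Euler-Maxwell equations in $\R^3$, the $L^1$-$L^2$ decay rate
$(1+t)^{-3/4}$ was obtained by Xu, Mori and Kawashima with regularity index
$3$, and by Xu and Kawashima with index $5/2$. We prove that the exact index in
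the decay estimate is $3/2$, and that it is $2k+3/2$ for derivatives of order
$k$. The $L^1$ norm of the data need not be small. This follows from an
$L^p$-$L^q$-$L^r$ estimate for the nonlinear solution and a converse to it.
If the speeds of sound and light differ, we also construct global solutions
whose electromagnetic field has only $3/2$ derivatives, the fluid having $5/2$.
Counterexamples show that neither of these indices can be lowered, and that the
field needs $5/2$ derivatives if the speeds coincide.
\end{abstract}

\section{Introduction}
A damped electron fluid moving through a uniform background of ions is described
by the isentropic Euler-Maxwell equations
\begin{equation}\label{EM}
\left\{\begin{array}{l}
\partial_tn+\dv(nu)=0,\\
\partial_t(nu)+\dv(nu\otimes u)+\nabla p(n)=-n(E+u\times B)-nu,\\
\partial_tE-\nabla\times B=nu,\\
\partial_tB+\nabla\times E=0
\end{array}\right.
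\end{equation}
on $[0,\infty)\times\R^3$, together with
\begin{equation}\label{con}
\dv E=n_\infty-n,\qquad \dv B=0.
\end{equation}
Here $n>0$ is the density, $u$ the velocity and $(E,B)$ the electromagnetic
field. The pressure is smooth with $p'>0$, and $n_\infty>0$ is a constant. We
study solutions near the equilibrium $(n_\infty,0,0,B_\infty)$, for any fixed
$B_\infty\in\R^3$. At this state the speed of sound is $\sqrt{p'(n_\infty)}$,
while the speed of light is $1$. Put
\[
\rho=n-n_\infty,\quad h=B-B_\infty,\quad U=(\rho,u),\quad W=(E,h),\quad z=(U,W),
\]
and $a(n)=p'(n)/n$, $a_\infty=a(n_\infty)$. Then \eqref{EM} becomes
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\partial_t\rho+u\cdot\nabla\rho+n\dv u=0,\\
\partial_tu+u\cdot\nabla u+a(n)\nabla\rho+u\times B_\infty+u=-E-u\times h,\\
\partial_tE-\nabla\times h=nu,\\
\partial_th+\nabla\times E=0.
\end{array}\right.
\end{equation}
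The initial data $z_0=(U_0,W_0)$ are always assumed to satisfy \eqref{con}.

Small global solutions were constructed in Sobolev spaces by Duan \cite{D} and
by Ueda, Wang and Kawashima \cite{UWK}, among others. Xu \cite{X} treated
$B^{5/2}_{2,1}$, and Crin-Barat, Peng, Shou and Xu \cite{CPSX} treated
$\dot B^{1/2}_{2,1}\cap\dot B^{5/2}_{2,1}$. In these works the field is as
regular as the fluid.

The dissipation is of regularity-loss type. Ueda and Kawashima \cite{UK} showed
that solutions of the linearized system satisfy
\begin{equation}\label{lin}
\|\partial_x^kz_{\mathcal L}(t)\|_{L^2}\lesssim(1+t)^{-\frac34-\frac k2}\|z_0\|_{L^1}
+(1+t)^{-\frac\ell2}\|\partial_x^{k+\ell}z_0\|_{L^2}.
\end{equation}
For the nonlinear system, the rate $(1+t)^{-3/4}$ was first obtained in
\cite{D,UK}, with more regularity than global existence requires. Tan, Wang and
Wang \cite{TWW} removed the smallness of the $L^1$ norm. They obtained the rate
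$(1+t)^{-3/4-k/2}$ for data small in $H^m$ with $m\ge\max\{5,2k+7/2\}$.
Xu, Mori and Kawashima \cite{XMK} then asked for the lowest regularity that
yields the rate $(1+t)^{-3/4}$, and named it the minimal decay regularity. By
means of a linear $L^p$-$L^q$-$L^r$ estimate they proved
\begin{equation}\label{XMK}
\|z(t)\|_{L^2}\le C(1+t)^{-3/4}\|z_0\|_{L^1\cap H^3}
\end{equation}
for data small in $L^1\cap H^3$. Xu and Kawashima \cite{XK} lowered the index to
$5/2$ in the Besov scale, which is the best value known to us.

These results are upper bounds for the index. To determine it, we separate the
norm in the decay estimate from the norm that guarantees existence.

\begin{defn}
For $k\ge0$, let $s_D(k)$ be the least $s\ge0$ such that, for some $C$,
\begin{equation}\label{sD}
\|\Lambda^kz(t)\|_{L^2}\le C(1+t)^{-\frac34-\frac k2}\|z_0\|_{L^1\cap H^s},
\qquad t\ge0,
\end{equation}
holds for all data that are sufficiently small in $H^3$. Here
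$\Lambda=(-\Delta)^{1/2}$.
\end{defn}

We work in a larger class than $H^3$. Set
\[
\|z\|_X=\|z\|_{\dot B^{3/2}_{2,1}}+\|U\|_{\dot B^{5/2}_{2,1}}.
\]
By a \emph{solution} on an interval $I$ we mean a function $z\in C(I;L^2\cap X)$
with $n>0$ that satisfies \eqref{con}--\eqref{sys}. Then $U$ is $C^1$ in
$(t,x)$, $W$ is continuous, and $z\in C^1(I;L^2)$. We write $f_j=\Delta_jf$ for
the homogeneous dyadic blocks and $L^q_I$ for $L^q(I;L^2(\R^3))$. The size of a
solution is measured by the Chemin-Lerner norms
\[
\cX(I)=\sum_{j\in\mathbb Z}\Big(2^{\frac{3j}2}\|z_j\|_{L^\infty_I}
+2^{\frac{5j}2}\|U_j\|_{L^\infty_I}\Big),\qquad
\cY(I)=\sum_{j\in\mathbb Z}2^{\frac{3j}2}\|U_j\|_{L^2_I}.
\]

Our first theorem says that small solutions obey the linear decay estimate, and
that the regularity this estimate asks of the field is necessary.

\begin{thm}\label{thm1}
For each integer $N\ge4$ there is $\delta_N>0$ with the following property. Let
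$z$ be a solution with $\cX+\cY\le\delta_N$ on $[0,\infty)$, and let
$-\frac32\le\sigma_0<\sigma<\sigma_1\le N$. Then
\begin{equation}\label{decay}
\|z(t)\|_{\dot B^\sigma_{2,1}}\le
C(1+t)^{-\frac{\sigma-\sigma_0}2}\|z_0\|_{\dot B^{\sigma_0}_{2,\infty}}
+C(1+t)^{-\frac{\sigma_1-\sigma}2}\|z_0\|_{\dot B^{\sigma_1}_{2,\infty}}.
\end{equation}
Conversely,
\begin{equation}\label{conv}
\|W_0\|_{\dot B^{\sigma_1}_{2,\infty}}\le
C\sup_{t\ge0}(1+t)^{\frac{\sigma_1-\sigma}2}\|z(t)\|_{\dot B^\sigma_{2,\infty}}
+C\|U_0\|_{\dot B^{\sigma_1}_{2,\infty}}.
\end{equation}
The constant $C$ is independent of $z$. If we assume only $\cX+\cY\le\delta_4$,
then \eqref{decay} still holds for every $\sigma_1<\infty$, with a constant that
may depend on $z$ when $\sigma_1>4$.
\end{thm}

In particular, the $L^p$-$L^q$-$L^r$ estimate proved in \cite{XMK} for linear
systems is valid for \eqref{EM} itself.

\begin{cor}\label{cor1}
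Let $z$ be a solution with $\cX+\cY\le\delta_N$ on $[0,\infty)$. If $1\le q<2$,
$1\le r\le2\le p\le\infty$, $k\ge0$, $\ell>3(\frac1r-\frac1p)$ and
$k+\ell\le N$, then
\[
\|\Lambda^kz(t)\|_{L^p}\lesssim
(1+t)^{-\frac32(\frac1q-\frac1p)-\frac k2}\|z_0\|_{L^q}
+(1+t)^{-\frac\ell2+\frac32(\frac1r-\frac1p)}\|\Lambda^{k+\ell}z_0\|_{L^r}.
\]
\end{cor}

The rate $(1+t)^{-3/4}$ in $L^2$ corresponds to $\sigma_1=3/2$. Our main theorem
provides solutions whose field has no more regularity than this. Let
\[
s_*=\tfrac32\quad\text{if }p'(n_\infty)\ne1,\qquad
s_*=\tfrac52\quad\text{if }p'(n_\infty)=1.
\]

\begin{thm}\label{thm2}
There are $\varepsilon_0,C>0$ with the following property. If $z_0\in L^2$ and
\[
I_0:=\|z_0\|_X+\|W_0\|_{\dot B^{s_*}_{2,1}}\le\varepsilon_0,
\]
then there is a unique solution on $[0,\infty)$ with data $z_0$. It satisfies
$\cX+\cY\le CI_0\le\delta_4$ and $\|z(t)\|_{L^2}\le C\|z_0\|_{L^2}$. If in
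addition $z_0\in L^1$, with norm of any size, then
\begin{equation}\label{main}
\|z(t)\|_{L^2}\le C(1+t)^{-3/4}\|z_0\|_{L^1\cap H^{3/2}}.
\end{equation}
\end{thm}

\begin{cor}\label{cor2}
For every pressure law and every $k\ge0$, we have $s_D(k)=2k+\frac32$.
\end{cor}

Thus $H^{3/2}$ cannot be replaced in \eqref{main} by any $H^s$ with $s<3/2$. The
indices $s_*$ and $5/2$ in the smallness condition are sharp as well.

\begin{thm}\label{thm3}
Let $\varepsilon,T,L>0$.
\begin{itemize}
\item[(i)] If $0\le s<s_*$, there is $z_0\in C_c^\infty$ with
$\|U_0\|_{H^3}+\|W_0\|_{H^s}\le\varepsilon$ for which no solution on $[0,T]$
satisfies $n\ge1/L$ and $\sup_t\|U(t)\|_{B^{5/2}_{2,1}}\le L$.
\item[(ii)] If $\frac32<s<\frac52$, there is $z_0\in C_c^\infty$ with $W_0=0$ and
$\|U_0\|_{H^s}\le\varepsilon$ for which no solution on $[0,T]$ satisfies
$n\ge1/L$ and $\sup_t\|U(t)\|_{H^s}\le L$.
\end{itemize}
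\end{thm}

\begin{rem}
Since $I_0\lesssim\|z_0\|_{B^{5/2}_{2,1}}\lesssim\|z_0\|_{H^3}$, estimate
\eqref{main} improves \eqref{XMK} and the result of \cite{XK} for every pressure
law. Theorem \ref{thm1} also gives a criterion for individual solutions. Suppose
that $z_0\in L^1$, $U_0\in\dot B^{2k+3/2}_{2,\infty}$, and that $I_0$ is small
depending on $k$. Then $(1+t)^{3/4+k/2}\|\Lambda^kz(t)\|_{L^2}$ is bounded if and
only if $W_0\in\dot B^{2k+3/2}_{2,\infty}$.
\end{rem}

\begin{rem}
The fluid must still be small at regularity $5/2$, although that norm does not
appear in \eqref{main}. Theorem \ref{thm3} concerns the regularity indices only.
We do not decide whether the Besov spaces in $I_0$ can be replaced by Sobolev
spaces with the same indices.
\end{rem}

Let us describe the proofs and their sources. For Theorem \ref{thm1} we apply to
each dyadic block the Lyapunov functional of \cite{UK}, which \cite{XMK} used for
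the nonlinear system. Dyadic energy estimates for \eqref{EM} appear in
\cite{X,XK,CPSX}. We keep the quasilinear terms inside the energy, and bound each
remaining term by a small multiple of a frequency envelope, in the sense of Tao
\cite{Tao}. No derivative is lost in this way. The converse \eqref{conv} holds
because the field energy at frequency $2^j\gg1$ is almost conserved for times
$t\ll4^j$.

In Theorem \ref{thm2} the difficulty is that the Lorentz force is one derivative
rougher than the velocity. We remove it by a change of unknown, a nonlinear
version of the passage to the canonical momentum. This is a block decoupling in
the manner of Taylor \cite{Tay}. The gain of regularity from distinct speeds is
known for the Vlasov-Maxwell system, see Bouchut, Golse and Pallard \cite{BGP}.
Theorem \ref{thm3}(ii) is deduced from Luo's theorem \cite{L} on the
incompressible Euler equations by the relative entropy method \cite{Da}. For
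ill-posedness of a different, incompressible Euler-Maxwell model, see Houamed
\cite{H}.

\medskip
\noindent\textbf{Notations.} The norm and inner product of $L^2(\R^3)$ are
$\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. We use the blocks $\Delta_j$ of
\cite[Chapter 2]{BCD}, with spectrum in $\{\frac34\le2^{-j}|\xi|\le\frac83\}$, so
that $\|f\|_{\dot B^s_{2,r}}=\|(2^{sj}\|f_j\|)_j\|_{\ell^r}$. We put
$S_j=\sum_{k<j}\Delta_k$, $\tilde\Delta_j=\sum_{|k-j|\le2}\Delta_k$ and
$\tilde f_j=\tilde\Delta_jf$. On an unknown, the subscript $0$ always denotes the
initial value. Components of vectors carry superscripts. Constants may depend on
the pressure, $n_\infty$, $B_\infty$, $N$ and the indices, but not on the time
interval unless we say so. Bernstein's inequalities are used without comment.

Section \ref{sec2} contains the proofs of Theorem \ref{thm1} and Corollary
\ref{cor1}, and Section \ref{sec3} those of Theorem \ref{thm2} and Corollary
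\ref{cor2}. The counterexamples of Theorem \ref{thm3} are constructed in the
Appendix.

\section{The proof of Theorem \ref{thm1}}\label{sec2}
Let $z$ be a solution on $I=[0,T]$, and write $\cX=\cX(I)$, $\cY=\cY(I)$. We
assume throughout that $\cX+\cY\le1$ and that $\cX$ is so small that
$\sum_k\|\rho_k\|_{L^\infty_x}\le n_\infty/2$. This standing assumption does not
depend on $N$. By \eqref{sys},
\begin{equation}\label{Linf}
\|(z,\nabla U,\partial_tU)\|_{L^\infty(I\times\R^3)}\lesssim\cX,\qquad
\|U\|_{L^2(I;L^\infty)}\lesssim\cY.
\end{equation}
We shall use the weight $\phi(t)=(1+t)^\gamma$ with $\gamma\ge0$. Only constants
written $C_\gamma$ depend on $\gamma$.

\subsection{Envelopes and commutators}
For a nonnegative sequence $x=(x_k)_{k\in\mathbb Z}$, define
\[
x_j^*=\sup_k\,\min\{2^{\frac32(j-k)},2^{N(k-j)}\}\,x_k.
\]
The map $x\mapsto x^*$ is monotone and subadditive, and $x_k^*\lesssim x_j^*$ for
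$|k-j|\le5$. Also $x\le x^*=x^{**}$, and $x^*$ is bounded if $x$ is. Therefore
\begin{equation}\label{abs}
x\text{ bounded},\quad x\le\beta+\tfrac12x^*\quad\Longrightarrow\quad x^*\le2\beta^*.
\end{equation}
Young's convolution inequality gives
\begin{equation}\label{env}
\|(2^{sj}x_j^*)_j\|_{\ell^r}\lesssim\|(2^{sj}x_j)_j\|_{\ell^r},\qquad
-\tfrac32<s<N,\quad1\le r\le\infty.
\end{equation}
For $r=\infty$ the definition shows that \eqref{env} also holds at $s=-\frac32$
and $s=N$.

Write $[g]_{q,s}=\sum_k2^{sk}\|g_k\|_{L^q_I}$. The next two lemmas are envelope
forms of standard estimates, compare \cite[Chapter 2]{BCD}.

\begin{lem}\label{lem1}
Let $\nu\in\{0,1\}$ and
$\frac1q=\frac1{q_1}+\frac1{q_2}=\frac1{q_3}+\frac1{q_4}$, with all exponents in
$[1,\infty]$. For $f,g\in C(I;L^2)$,
\begin{align*}
\|\phi[\Delta_j,g]f\|_{L^q_I}\lesssim{}&2^{-\nu j}[g]_{q_1,\frac32+\nu}
\sup_{k\ge j-5}2^{(\frac32+\nu)(j-k)}\|\phi f_k\|_{L^{q_2}_I}\\
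&+[f]_{q_3,\frac32}\|\phi\tilde g_j\|_{L^{q_4}_I}.
\end{align*}
\end{lem}

\begin{proof}
Split $f=S_{j-5}f+\sum_{k\ge j-5}f_k$. By the support properties,
$[\Delta_j,g]S_{j-5}f=\Delta_j(\tilde g_jS_{j-5}f)$, whose norm is at most
$C\|f\|_{L^\infty}\|\tilde g_j\|$. For $j-5\le k\le j+4$, the convolution formula
for $\Delta_j$ gives
\[
\|[\Delta_j,g]f_k\|\lesssim2^{-\nu j}\|\nabla^\nu g\|_{L^\infty}\|f_k\|.
\]
For $k\ge j+5$ we have $[\Delta_j,g]f_k=\Delta_j(\tilde g_kf_k)$, whose norm is
at most
\[
C2^{\frac{3j}2}\|\tilde g_k\|\|f_k\|
=C2^{-\nu j}\big(2^{(\frac32+\nu)k}\|\tilde g_k\|\big)2^{(\frac32+\nu)(j-k)}\|f_k\|.
\]
Apply H\"older's inequality in time to each term, and sum over $k$.
\end{proof}

\begin{lem}\label{lem2}
Let $b=a(n)-a_\infty$, $1\le q\le\infty$ and $x_k=\|\phi\rho_k\|_{L^q_I}$. Then
$\|\phi b_j\|_{L^q_I}\lesssim x_j^*$. In particular $[b]_{\infty,5/2}\lesssim\cX$.
\end{lem}

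\begin{proof}
We use Meyer's telescoping series, which converges in $L^2$:
\[
b=\sum_k\omega^{(k)}\rho_k,\qquad
\omega^{(k)}=\int_0^1a'(n_\infty+S_k\rho+\tau\rho_k)\,d\tau.
\]
The chain rule gives $\|\nabla^l\omega^{(k)}\|_{L^\infty}\lesssim2^{lk}$ for
$0\le l\le N+1$. Hence
$\|\Delta_j(\omega^{(k)}\rho_k)\|\lesssim2^{(N+1)(k-j)}\|\rho_k\|$, and the terms
with $k\le j+4$ contribute at most $Cx_j^*$. For $k\ge j+5$,
\[
\|\Delta_j(\omega^{(k)}\rho_k)\|\lesssim
2^{\frac{3j}2}\|\tilde\Delta_k\omega^{(k)}\|\|\rho_k\|.
\]
The chain rule and the inequality
$\|\nabla v\|_{L^4}^2\lesssim\|v\|_{L^\infty}\|\nabla^2v\|$ give
$\|\nabla^2\omega^{(k)}\|\lesssim\sum_{l\le k}4^l\|\rho_l\|$. Thus
\[
\sum_k2^{\frac{3k}2}\|\tilde\Delta_k\omega^{(k)}\|_{L^\infty_I}
\lesssim\sum_k2^{-\frac k2}\sum_{l\le k}4^l\|\rho_l\|_{L^\infty_I}\lesssim\cX,
\]
and the terms with $k\ge j+5$ also contribute at most $Cx_j^*$. The last
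assertion follows from \eqref{env}.
\end{proof}

\subsection{Energy method on dyadic blocks}
Applying $\Delta_j$ to \eqref{sys}, we obtain
\begin{equation}\label{loc}
\left\{\begin{array}{l}
\partial_t\rho_j+u\cdot\nabla\rho_j+n\dv u_j=f^1_j,\\
\partial_tu_j+u\cdot\nabla u_j+a(n)\nabla\rho_j+u_j\times B_\infty+u_j
=-E_j-u\times h_j+f^2_j,\\
\partial_tE_j-\nabla\times h_j=nu_j+f^3_j,\\
\partial_th_j+\nabla\times E_j=0,
\end{array}\right.
\end{equation}
with $\dv E_j=-\rho_j$, $\dv h_j=0$ and
\begin{align*}
f^1_j&=-[\Delta_j,u]\cdot\nabla\rho-[\Delta_j,\rho]\dv u,\qquad
f^3_j=[\Delta_j,\rho]u,\\
f^2_j&=-[\Delta_j,u]\cdot\nabla u-[\Delta_j,b]\nabla\rho-[\Delta_j,u\times]h.
\end{align*}
Set $\mu_j=1+4^j$ and $\eta_j=4^j/\mu_j^2\approx4^{-|j|}$. We collect the error
terms in
\[
F_j(t)=\|f^1_j\|+\|f^2_j\|+\|f^3_j\|+\cX\|U_j\|+\mu_j^{-1/2}\|u\times h_j\|,
\]
and we introduce the bounded sequences
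\[
Z_j=\|\phi z_j\|_{L^\infty_I},\qquad D_j=\|\phi U_j\|_{L^2_I},\qquad
\Theta_j=\|\phi U_j\|_{L^\infty_I}.
\]

\begin{lem}\label{lem3}
For every $j\in\mathbb Z$,
\begin{align}
\|\phi F_j\|_{L^2(I)}+\|\phi\,u\times h_j\|_{L^2_I}&\lesssim\cX D_j^*+\cY Z_j^*,
\label{F2}\\
\|\phi f^3_j\|_{L^1_I}&\lesssim\cY D_j^*,\label{F1}\\
\|\phi F_j\|_{L^\infty(I)}&\lesssim\cX(\Theta_j^*+2^{-j}Z_j^*).\label{Finf}
\end{align}
\end{lem}

\begin{proof}
To the four commutators that contain a derivative, apply Lemma \ref{lem1} with
$\nu=1$ and $q_1=q_3=\infty$, together with Lemma \ref{lem2}. This gives the
bound $C\cX D_j^*$ for $q=2$ and $C\cX\Theta_j^*$ for $q=\infty$. The same bounds
hold for $f^3_j$, with $\nu=0$. Taking $\nu=0$ and all $q_i=2$ gives \eqref{F1}.

For $[\Delta_j,u\times]h$, take $\nu=0$ and
$(q_1,q_2,q_3,q_4)=(2,\infty,\infty,2)$ to get the bound in \eqref{F2}. Take
$\nu=1$ and all $q_i=\infty$ to get the bound in \eqref{Finf}. The term
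$u\times h_j$ is estimated by \eqref{Linf}.
\end{proof}

\begin{prop}\label{prop1}
There are functionals $\mathcal L_j\approx\|z_j\|^2$ such that, uniformly in $j$,
\begin{equation}\label{lyap}
\frac d{dt}\mathcal L_j+c\big(\|U_j\|^2+\eta_j\|z_j\|^2\big)
\le C\big(F_j^2+\|u\times h_j\|^2+\|f^3_j\|\|E_j\|\big).
\end{equation}
\end{prop}

\begin{proof}
\textit{Step 1.} (The velocity.) Let
$\mathcal E_j=\int(a(n)\rho_j^2+n|u_j|^2+|W_j|^2)\,dx$. Multiply \eqref{loc} by
$(a(n)\rho_j,nu_j,E_j,h_j)$ and integrate. The two terms
$\langle nu_j,E_j\rangle$ cancel, and the pressure terms combine to
$\int p'(n)\dv(\rho_ju_j)\,dx$. After integration by parts, the derivatives of
the coefficients contribute $O(\cX\|U_j\|^2)$ by \eqref{Linf}. Hence
\begin{equation}\label{st1}
\frac d{dt}\mathcal E_j+c\|u_j\|^2\le
C(F_j+\|u\times h_j\|)\|U_j\|+2\|f^3_j\|\|E_j\|.
\end{equation}

\textit{Step 2.} (The density and the electric field.) Write
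$\partial_tu_j=-G_j+R_j$, where $G_j=a_\infty\nabla\rho_j+E_j$ and
\begin{equation}\label{R}
R_j=-(u\cdot\nabla u_j+b\nabla\rho_j)-(u_j\times B_\infty+u_j+u\times h_j-f^2_j).
\end{equation}
Since $\dv E_j=-\rho_j$,
\[
\|G_j\|^2=a_\infty^2\|\nabla\rho_j\|^2+2a_\infty\|\rho_j\|^2+\|E_j\|^2
\approx\mu_j\|\rho_j\|^2+\|E_j\|^2.
\]
Moreover,
\[
\|R_j\|+\|\partial_t\rho_j\|\lesssim\mu_j^{1/2}(\|u_j\|+F_j),\qquad
\|\partial_tE_j\|\lesssim2^j\|h_j\|+\|u_j\|+F_j.
\]
Therefore $\mathcal I_j=\mu_j^{-1}\langle u_j,G_j\rangle$ satisfies
\begin{equation}\label{st2}
\frac d{dt}\mathcal I_j+c\big(\|\rho_j\|^2+\mu_j^{-1}\|E_j\|^2\big)
\le C\big(\|u_j\|^2+F_j^2+\eta_j^{1/2}\|u_j\|\|h_j\|\big).
\end{equation}

\textit{Step 3.} (The magnetic field.) For
$\mathcal J_j=-\mu_j^{-2}\langle E_j,\nabla\times h_j\rangle$ we have
\[
\mu_j^2\frac d{dt}\mathcal J_j+\|\nabla\times h_j\|^2
=\|\nabla\times E_j\|^2-\langle nu_j+f^3_j,\nabla\times h_j\rangle.
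\]
As $\dv h_j=0$, it follows that
\begin{equation}\label{st3}
\frac d{dt}\mathcal J_j+c\eta_j\|h_j\|^2
\le C\big(\mu_j^{-1}\|E_j\|^2+\|u_j\|^2+F_j^2\big).
\end{equation}

For a small fixed $\kappa_2>0$, \eqref{st2}, \eqref{st3} and Young's inequality
give
\[
\frac d{dt}(\mathcal I_j+\kappa_2\mathcal J_j)
+c\big(\|\rho_j\|^2+\eta_j\|W_j\|^2\big)\le C(\|u_j\|^2+F_j^2).
\]
Since $|\mathcal I_j|+|\mathcal J_j|\lesssim\|z_j\|^2$, the functional
$\mathcal L_j=\mathcal E_j+\kappa_1(\mathcal I_j+\kappa_2\mathcal J_j)$ has the
required properties when $\kappa_1>0$ is small.
\end{proof}

\subsection{Optimal decay rates}
Let $e=(\|z_k(0)\|)_k^*$ be the envelope of the data.

\begin{prop}\label{prop2}
There is $\delta_N>0$ such that $\cX+\cY\le\delta_N$ implies
\begin{equation}\label{prop}
\|z_j\|_{L^\infty_I}+\|U_j\|_{L^2_I}\le Ce_j
\end{equation}
and, for every $\gamma>0$,
\begin{equation}\label{wt}
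\|z_j(T)\|\le C_\gamma x_j^*,\qquad\text{where}\quad
x_k=\min\Big\{1,\frac{4^{|k|}}{1+T}\Big\}^\gamma e_k.
\end{equation}
\end{prop}

\begin{proof}
Multiply \eqref{lyap} by $\phi^2$ and integrate in time. The additional term
$(\phi^2)'\mathcal L_j$ is absorbed by $c\phi^2\eta_j\|z_j\|^2$ when
$1+t\ge C_\gamma4^{|j|}$. Its integral over the remaining times is at most
$C_\gamma\min\{1+T,4^{|j|}\}^{2\gamma}\|z_j\|_{L^\infty_I}^2$. By \eqref{F2} and
\eqref{F1},
\begin{equation}\label{key}
Z_j^2+D_j^2\le C\beta_j^2+C(\cX D_j^*+\cY Z_j^*)^2+C\cY D_j^*Z_j,
\end{equation}
where
\[
\beta_j=\begin{cases}\|z_j(0)\|,&\gamma=0,\\
C_\gamma\min\{1+T,4^{|j|}\}^\gamma\|z_j\|_{L^\infty_I},&\gamma>0.\end{cases}
\]
Up to this point only the standing assumption has been used. If $\delta_N$ is
small, independently of $\gamma$, then \eqref{key} gives
$Z+D\le C\beta+\frac12(Z+D)^*$. Hence $Z+D\le C\beta^*$ by \eqref{abs}. For
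$\gamma=0$ this is \eqref{prop}. For $\gamma>0$, insert \eqref{prop} in $\beta$
and divide by $(1+T)^\gamma$.
\end{proof}

\begin{proof}[Proof of \eqref{decay}]
By \eqref{env} with $r=\infty$, we have
$e_k\lesssim2^{-\sigma_ik}\|z_0\|_{\dot B^{\sigma_i}_{2,\infty}}$ for $i=0,1$. By
\eqref{wt} and \eqref{env} with $r=1$,
\[
\|z(T)\|_{\dot B^\sigma_{2,1}}\le C_\gamma\sum_k2^{\sigma k}
\min\Big\{1,\frac{4^{|k|}}{1+T}\Big\}^\gamma e_k.
\]
Take $2\gamma>\sigma_1-\sigma_0$, and use $i=0$ for $k\le0$ and $i=1$ for $k>0$.
The estimate then follows from
\[
\sum_{k\ge0}2^{-\kappa k}\min\Big\{1,\frac{4^k}{1+T}\Big\}^\gamma
\le C_\gamma(1+T)^{-\kappa/2},\qquad0<\kappa<2\gamma.
\]

Now assume only that $\cX+\cY\le\delta_4$ on $[0,\infty)$, and choose
$N\ge\max\{4,\sigma_1\}$. Estimate \eqref{wt}, used with the parameter $4$ in
place of $N$, shows that $\|z_j(t)\|\to0$ for each $j$. By dominated convergence
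there is $T_0$ such that $\cX+\cY\le\delta_N$ on $[T_0,\infty)$.

On an interval $[t_0,t_0+\tau]$, with $\gamma=0$, we have
$D_j\le\tau^{1/2}Z_j$ and $\cY\le\tau^{1/2}\cX$. So \eqref{key} gives
$Z_j^2\le C\|z_j(t_0)\|^2+C\tau(Z_j^*)^2$, and \eqref{abs} applies if $\tau$ is
small depending on $N$. After finitely many steps we obtain
$\|z_j(t)\|\le C(T_0)e_j$ on $[0,T_0]$. This proves \eqref{decay} on $[0,T_0]$,
and it bounds $\|z(T_0)\|_{\dot B^{\sigma_i}_{2,\infty}}$ by
$C(T_0)\|z_0\|_{\dot B^{\sigma_i}_{2,\infty}}$. The first part of the proof,
started at time $T_0$, completes the argument.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Apply \eqref{decay} and Bernstein's inequalities with
$\sigma=k+3(\frac12-\frac1p)$, $\sigma_0=-3(\frac1q-\frac12)$ and
$\sigma_1=k+\ell-3(\frac1r-\frac12)$.
\end{proof}

\subsection{Necessity of the regularity}
\begin{prop}\label{prop3}
If $\cX+\cY\le\delta_N$ and $j\ge0$, then
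\begin{equation}\label{almost}
\big|\|W_j(T)\|^2-\|W_j(0)\|^2\big|\le C\big(\cY+2^{-j}(1+T)^{1/2}\big)e_j^2.
\end{equation}
\end{prop}

\begin{proof}
Let $\Psi_j=(-\Delta)^{-1}\nabla\times h_j$ be the vector potential, and let
$E_j^\parallel=\nabla(-\Delta)^{-1}\rho_j$ be the gradient part of $E_j$. Then
$\dv\Psi_j=0$ and $\partial_t\Psi_j=E_j^\parallel-E_j$, so that
$\langle G_j,\Psi_j\rangle=-\frac12\frac d{dt}\|\Psi_j\|^2$. Using
$\partial_tu_j=-G_j+R_j$ and the last two equations of \eqref{loc}, we find
\begin{multline*}
\frac d{dt}\Big(\frac12\|W_j\|^2+n_\infty\langle u_j,\Psi_j\rangle
-\frac{n_\infty}2\|\Psi_j\|^2\Big)\\
=n_\infty\langle R_j,\Psi_j\rangle+n_\infty\langle u_j,E_j^\parallel\rangle
+\langle\rho u_j+f^3_j,E_j\rangle.
\end{multline*}
We integrate over $I$, and use \eqref{Linf}, \eqref{prop} and Lemma \ref{lem3}
with $\gamma=0$.

Since $\|\Psi_j\|_{L^\infty_I}\lesssim2^{-j}e_j$, the two correction terms on the
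left are $O(2^{-j}e_j^2)$. The first bracket in \eqref{R} is $O(2^j\cY e_j)$ in
$L^1_I$, and the second is $O(e_j)$ in $L^2_I$. Hence
\[
\int_I|\langle R_j,\Psi_j\rangle|\,dt\lesssim(\cY+2^{-j}T^{1/2})e_j^2.
\]
The integrals of the other two terms on the right are $O(2^{-j}e_j^2)$ and
$O(\cY e_j^2)$, respectively.
\end{proof}

\begin{proof}[Proof of \eqref{conv}]
Let $\mathcal K$ be the supremum in \eqref{conv}. With $C$ as in \eqref{almost},
choose $\theta\in(0,1)$ and decrease $\delta_N$ so that
$C(\delta_N+\theta)\le\frac14$. If $\theta2^j\ge1$, take $1+T=\theta^24^j$ in
\eqref{almost}. This gives
\[
\|W_j(0)\|\le\|W_j(T)\|+\tfrac12e_j
\le\theta^{\sigma-\sigma_1}\mathcal K2^{-\sigma_1j}+\tfrac12e_j.
\]
If $\theta2^j<1$, then
$\|W_j(0)\|\le\mathcal K2^{-\sigma j}\le\theta^{\sigma-\sigma_1}\mathcal K2^{-\sigma_1j}$.
Thus, for all $j$,
\[
\|z_j(0)\|\le C2^{-\sigma_1j}\big(\mathcal K+\|U_0\|_{\dot B^{\sigma_1}_{2,\infty}}\big)
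+\tfrac12e_j.
\]
The sequence $(2^{-\sigma_1j})_j$ equals its own envelope. So \eqref{abs} yields
\eqref{conv}, and Theorem \ref{thm1} is proved.
\end{proof}

\section{The proof of Theorem \ref{thm2}}\label{sec3}
We keep the notation of Section \ref{sec2}, with $N=4$ and $\gamma=0$.

\subsection{Elimination of the Lorentz force}
Estimate \eqref{prop} controls all components at the same regularity. We now gain
one derivative for the fluid.

\begin{prop}\label{prop4}
Suppose that $p'(n_\infty)\ne1$. If $\cX+\cY$ is small enough, then
\begin{equation}\label{gain}
\Theta_j\lesssim\|U_j(0)\|+2^{-j}e_j+\cX\Theta_j^*,\qquad j\in\mathbb Z.
\end{equation}
\end{prop}

\begin{proof}
For $j<0$ this follows from \eqref{prop}. Let $j\ge0$.

\textit{Step 1.} (The symbol.) Put $y=(\rho,u,b)$, a function with values in
$\R^5$. System \eqref{loc} reads
\begin{align}
\partial_tU_j+\sum_{l=1}^3A^l(y)\partial_lU_j+\mathcal BU_j
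&=P(y)W_j+(f^1_j,f^2_j),\label{fl}\\
\partial_tW_j+iM(-i\nabla)W_j&=(\Delta_j(nu),0),\label{mx}
\end{align}
where $\mathcal B(\varrho,v)=(0,v\times B_\infty+v)$ and
\begin{gather*}
A(y,\xi)=\sum_lA^l(y)\xi_l=\begin{pmatrix}u\cdot\xi&(n_\infty+\rho)\xi^\top\\
(a_\infty+b)\xi&(u\cdot\xi)\mathrm{Id}\end{pmatrix},\\
P(y)(E,h)=(0,-E-u\times h),\qquad M(\xi)(E,h)=(-\xi\times h,\xi\times E).
\end{gather*}
Both $A$ and $P$ are affine in $y$. The matrix $M(\xi)$ is real symmetric, with
eigenvalues $0,\pm|\xi|$. Let $\Pi_0(\xi),\Pi_\pm(\xi)$ be its spectral
projections. The eigenvalues of $A(0,\xi)$ are $0$ and
$\pm\sqrt{p'(n_\infty)}|\xi|$, and none of them equals $\pm|\xi|$. Hence
\[
K(y,\xi)=-i\sum_\pm\big(A(y,\xi)\mp|\xi|\,\mathrm{Id}\big)^{-1}P(y)\Pi_\pm(\xi)
\]
is holomorphic in $y$, and bounded by $C|\xi|^{-1}$, on a polydisc of some radius
$r_0$ independent of $\xi\neq0$. By construction,
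\begin{equation}\label{syl}
i(AK-KM)=P(\mathrm{Id}-\Pi_0).
\end{equation}
Cauchy's estimates give $K=\sum_\alpha y^\alpha K_\alpha(\xi)$ with
$|K_\alpha(\xi)|\le Cr_0^{-|\alpha|}|\xi|^{-1}$.

\textit{Step 2.} (The new unknown.) Define
\[
\Op(K)f=\sum_\alpha y(t,x)^\alpha K_\alpha(-i\nabla)f,\qquad
\Xi_j=\Op(K)W_j,\qquad V_j=U_j-\Xi_j.
\]
The function $\Xi_j$ is real, because $K(y,-\xi)=\overline{K(y,\xi)}$ for real
$y$. By \eqref{Linf}, $y$ and its first derivatives in $(t,x)$ are $O(\cX)$ in
$L^\infty$. For small $\cX$ the series for $\Xi_j$ and its first derivatives
therefore converge in $C(I;L^2)$, and $\|\Xi_j\|\lesssim2^{-j}\|W_j\|$. From
\eqref{mx}, \eqref{syl} and the Leibniz rule we obtain the exact identity
\begin{align*}
\Big(\partial_t+\sum_lA^l(y)\partial_l\Big)\Xi_j={}&P(y)W_j-P(y)\Pi_0(-i\nabla)W_j
+\Op(K)(\Delta_j(nu),0)\\
&+\sum_\alpha\Big(\partial_t(y^\alpha)+\sum_lA^l(y)\partial_l(y^\alpha)\Big)
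K_\alpha(-i\nabla)W_j.
\end{align*}
The constraints give $\Pi_0(-i\nabla)W_j=(\nabla(-\Delta)^{-1}\rho_j,0)$. Also
$\Delta_j(nu)=nu_j+f^3_j$. Thus every term on the right except $P(y)W_j$ has
$L^2$ norm at most $C\Phi_j$, where
\[
\Phi_j=F_j+2^{-j}\|z_j\|.
\]
The same is true of $\Xi_j$ and $\mathcal B\Xi_j$. Subtracting the identity from
\eqref{fl}, we conclude that
\[
\Big\|\partial_tV_j+\sum_lA^l(y)\partial_lV_j+\mathcal BV_j\Big\|\lesssim\Phi_j.
\]

\textit{Step 3.} (Damping.) Write $V_j=(\varrho,v)$ and
$\mathcal H_j=\int(a(n)\varrho^2+n|v|^2)\,dx$. As in \eqref{st1},
\[
\frac d{dt}\mathcal H_j+c\|v\|^2\le C(\cX\|V_j\|+\Phi_j)\|V_j\|.
\]
Since $\|V_j-U_j\|+\cX\|U_j\|\lesssim\Phi_j$, this implies
\[
\frac d{dt}\mathcal H_j+c\|u_j\|^2\le C\Phi_j(\|U_j\|+\Phi_j).
\]
By \eqref{st2}, we have
$\frac d{dt}\mathcal I_j+c\|\rho_j\|^2\le C(\|u_j\|^2+\Phi_j^2)$. Moreover
$|\mathcal I_j|\lesssim\|U_j\|^2+\Phi_j^2$. For a small fixed $\kappa>0$, the
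functional $\mathcal F_j=\mathcal H_j+\kappa\mathcal I_j$ therefore satisfies
\begin{gather*}
\frac d{dt}\mathcal F_j+c\|U_j\|^2\le C\Phi_j^2,\\
c\|U_j\|^2-C\Phi_j^2\le\mathcal F_j\le C(\|U_j\|^2+\Phi_j^2).
\end{gather*}
Consequently $\frac d{dt}\mathcal F_j+c\mathcal F_j\le C\Phi_j^2$, and Gronwall's
inequality gives $\Theta_j\lesssim\|U_j(0)\|+\sup_I\Phi_j$. Now \eqref{gain}
follows from \eqref{Finf} and \eqref{prop}.
\end{proof}

\subsection{Global existence and decay}
\textit{Step 1.} (A priori estimate.) We claim that there are
$\delta\in(0,\delta_4]$ and $C_1\geq1$, independent of $T$, such that
\begin{equation}\label{boot}
\cX+\cY\le\delta\quad\Longrightarrow\quad\cX+\cY\le C_1I_0.
\end{equation}
Indeed, \eqref{prop} and \eqref{env} give
$\sum_j2^{3j/2}(Z_j+D_j)\lesssim\|z_0\|_{\dot B^{3/2}_{2,1}}$. If
$p'(n_\infty)=1$, they also give
$\sum_j2^{5j/2}\Theta_j\lesssim\|z_0\|_{\dot B^{5/2}_{2,1}}\lesssim I_0$. If
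$p'(n_\infty)\ne1$, then \eqref{gain} and \eqref{env} give
\[
\sum_j2^{\frac{5j}2}\Theta_j\lesssim\|U_0\|_{\dot B^{5/2}_{2,1}}
+\|z_0\|_{\dot B^{3/2}_{2,1}}+\cX^2,
\]
and the last term is absorbed when $\delta$ is small. We fix
$\varepsilon_0=\delta/(2C_1)$.

\textit{Step 2.} (Smooth data.) We use the local theory of Kato and Majda
\cite{K,M}. For $z_0\in H^3$ with $\inf n_0>0$, it provides a solution in
$C([0,T^*);H^3)$. This solution continues as long as its $H^3$ norm is bounded
and $n$ stays in a compact subset of $(0,\infty)$. The constraints \eqref{con}
are propagated.

Suppose also that $I_0\le\varepsilon_0$. The function
$T\mapsto(\cX+\cY)([0,T])$ is continuous on $[0,T^*)$ by dominated convergence,
and it equals $\|z_0\|_X$ at $T=0$. By \eqref{boot} it never exceeds $C_1I_0$.
Then \eqref{prop} and \eqref{env}, with $r=2$ and $s=0,3$, give
$\|z(t)\|\lesssim\|z_0\|$ and $\|z(t)\|_{H^3}\lesssim\|z_0\|_{H^3}$. Hence
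$T^*=\infty$.

\textit{Step 3.} (Stability.) Let $z,\bar z$ be solutions on $[0,T]$. Their
difference $(\rho',u',E',h')$ satisfies
\begin{align*}
\partial_t\rho'+u\cdot\nabla\rho'+n\dv u'&=-u'\cdot\nabla\bar\rho-\rho'\dv\bar u,\\
\partial_tu'+u\cdot\nabla u'+a(n)\nabla\rho'&=-u'\cdot\nabla\bar u
-(a(n)-a(\bar n))\nabla\bar\rho\\
&\quad-E'-u\times h'-u'\times\bar B-u',
\end{align*}
and Maxwell's equations with source $nu'+\rho'\bar u$. The multiplier used for
\eqref{st1} gives
\begin{equation}\label{stab}
\|z(t)-\bar z(t)\|\le Ce^{Ct}\|z_0-\bar z_0\|.
\end{equation}
Here $C$ depends only on lower bounds for $n,\bar n$, the $W^{1,\infty}$ norms of
$U,\bar U$, and the $L^\infty$ norm of $\bar h$. In particular, solutions are
unique.

\textit{Step 4.} (General data.) Let $z_0\in L^2$ with $I_0\le\varepsilon_0$. The
data $S_mz_0$ belong to $H^3$ and satisfy \eqref{con}, and their dyadic blocks
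have norms no larger than those of $z_0$. By \eqref{stab}, the corresponding
global solutions converge as $m\to\infty$ in $C([0,T];L^2)$ for every $T$. They
are uniformly bounded, so the limit $z$ solves \eqref{EM}--\eqref{con}. The $L^2$
bound passes to the limit, and Fatou's lemma gives $\cX+\cY\le C_1I_0$ on
$[0,\infty)$. The series $\sum_jz_j$ then converges in $X$ uniformly in time, so
$z\in C([0,\infty);X)$.

Finally, apply \eqref{decay} with
$(\sigma_0,\sigma,\sigma_1)=(-\frac32,0,\frac32)$. The embeddings
$L^1\subset\dot B^{-3/2}_{2,\infty}$, $H^{3/2}\subset\dot B^{3/2}_{2,\infty}$ and
$\dot B^0_{2,1}\subset L^2$ give \eqref{main}. \qed

\subsection{The minimal decay regularity}
We prove Corollary \ref{cor2}. Fix $N\ge\max\{4,2k+\frac32\}$. By Theorem
\ref{thm2}, data that are small enough in $H^3$ produce solutions with
$\cX+\cY\le\delta_N$. Estimate \eqref{decay} with
$(\sigma_0,\sigma,\sigma_1)=(-\frac32,k,2k+\frac32)$ then gives \eqref{sD} for
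$s=2k+\frac32$.

For the lower bound, let $\mathbf e^1,\mathbf e^2,\mathbf e^3$ be the standard
basis of $\R^3$. Take $\chi\in C_c^\infty$ equal to $1$ on $\{|x|\le2\}$, and set
\begin{equation}\label{wave}
\mathcal W^\lambda=\lambda^{-1}\Big(-\nabla\times\big(\chi\sin(\lambda x_3)\mathbf e^2\big),\
\nabla\times\big(\chi\sin(\lambda x_3)\mathbf e^1\big)\Big).
\end{equation}
Both components are divergence free. For $s\ge0$ and large $\lambda$,
\[
\|\mathcal W^\lambda\|_{L^1}\lesssim1,\qquad
\|\mathcal W^\lambda\|_{H^s}\approx\|\mathcal W^\lambda\|_{\dot B^s_{2,\infty}}
\approx\lambda^s.
\]
Suppose that \eqref{sD} holds for some $s\ge0$. Apply it and \eqref{conv} to
$z_0=(0,d\,\mathcal W^\lambda)$, where $d=d(\lambda)>0$ is small enough for both
estimates. We get $d\lambda^{2k+3/2}\le Cd\lambda^s$ for all large $\lambda$.
Hence $s\ge2k+\frac32$. \qed

\section{Appendix}
We prove Theorem \ref{thm3}. In each part we define data depending on a parameter
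$\lambda$. We suppose that for all large $\lambda$ there is a solution
$z=z^\lambda$ with the stated bounds, and reach a contradiction. Constants may
depend on everything except $\lambda$.

\subsection{Rough electromagnetic fields}
After a rotation, $B_\infty$ is a multiple of $\mathbf e^3$. Choose $s'$ with
$\max\{s,1\}<s'<s_*$. With $\chi$ and $\mathcal W^\lambda$ as in \eqref{wave},
take
\[
U_0=(0,\kappa\chi\mathbf e^1),\qquad W_0=d\,\mathcal W^\lambda,\qquad d=\lambda^{-s'}.
\]
For small fixed $\kappa>0$ and large $\lambda$, we have
$\|U_0\|_{H^3}+\|W_0\|_{H^s}\le\varepsilon$.

Let $\bar z$ be the smooth solution with data $(U_0,0)$. We may decrease $T$, so
assume that $T\le1$ is small, and put $Q=(0,T)\times\{|x|<1\}$. By finite speed
of propagation, $\bar z$ agrees in $Q$ with the spatially homogeneous solution
given by $\bar\rho=0$, $\bar h=0$ and
\[
\partial_t\bar u=-\bar E-\bar u\times B_\infty-\bar u,\qquad
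\partial_t\bar E=n_\infty\bar u,\qquad(\bar u,\bar E)(0)=(\kappa\mathbf e^1,0).
\]
Thus $\bar\rho=\bar u^3=0$ and $\bar u^1\ge\kappa/2$ in $Q$. By \eqref{stab},
\begin{equation}\label{close}
\sup_{[0,T]}\|z-\bar z\|\lesssim d.
\end{equation}

Call a family of functions \emph{regular} if it is bounded in
$L^\infty(0,T;H^{5/2})$ uniformly in $\lambda$. By assumption $\rho$ and $u$ are
regular, and hence so are $m=nu$, $m\otimes u$ and $p(n)-p(n_\infty)$. Put
$\vartheta=\lambda(x_3-t)$. For regular $f$ and fixed $\psi\in C_c^\infty(Q)$,
duality gives
\begin{equation}\label{osc}
\iint f\psi e^{i\vartheta}\,dx\,dt=O(\lambda^{-5/2}).
\end{equation}
By Duhamel's formula, $W$ is the free Maxwell evolution of $W_0$ plus a regular
term. In $Q$ the free evolution equals
$d\cos\vartheta\,(\mathbf e^1,\mathbf e^2)$. The momentum equation in $Q$
therefore reads
\begin{equation}\label{mom}
\partial_tm+\dv(m\otimes u)+\nabla p(n)=-d\cos\vartheta\,(n-m^3,\,0,\,m^1)+f,
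\end{equation}
with $f$ regular. Fix $\psi\in C_c^\infty(Q)$ with $\psi\ge0$ and
$\psi\not\equiv0$.

Suppose first that $s_*=\frac32$. Test the first component of \eqref{mom} against
$\psi\cos\vartheta$. By \eqref{osc},
\[
d\iint(n-m^3)\psi\cos^2\vartheta\,dx\,dt=O(\lambda^{-3/2})=o(d).
\]
But by \eqref{close} the integral tends to $\frac12n_\infty\iint\psi>0$, a
contradiction.

Suppose next that $p'(n_\infty)=1$. Adding the continuity equation to the third
component of \eqref{mom} gives
\[
(\partial_t+\partial_3)(\rho+m^3)+\sum_{l=1}^2\partial_l(m^l+m^3u^l)+\partial_3q
=-d\,m^1\cos\vartheta+f^3,
\]
where $q=m^3u^3+p(n)-p(n_\infty)-\rho$. We have $|q|\lesssim\rho^2+|u^3|^2$, so
$\|q\|_{L^1(Q)}\lesssim d^2$ by \eqref{close}. The operators
$\partial_t+\partial_3$, $\partial_1$ and $\partial_2$ annihilate $\vartheta$.
Testing against $\psi\cos\vartheta$ and using $1<s'<\frac52$, we find
\[
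d\iint m^1\psi\cos^2\vartheta\,dx\,dt=O(\lambda^{-5/2}+\lambda d^2)=o(d).
\]
But the integral tends to $\frac12n_\infty\iint\bar u^1\psi>0$. This
contradiction proves (i). \qed

\subsection{Rough velocities}
We use the following result of Luo \cite[Theorem 1.1]{L}. Let $0<s<\frac52$ and
$\varepsilon'>0$. There is a divergence-free $w_0\in C_c^\infty(\R^3)$ with
$\|w_0\|_{H^s}\le\varepsilon'$ such that the local smooth solution $w$ of the
incompressible Euler equations exists on an interval $[0,t^*]$ and satisfies
$\|w(t^*)\|_{\dot H^s}\ge1/\varepsilon'$. We take
$\varepsilon'<\min\{\varepsilon,1/L\}$. The solution $w$ and its pressure
$\varpi=(-\Delta)^{-1}\dv\dv(w\otimes w)$ belong to $C^1([0,t^*];H^l)$ for all
$l$.

Let $\frac32<s<\frac52$. Put $v=\lambda^{3/2-s}$, $t_\lambda=t^*/(v\lambda)$ and
\[
V(t,x)=v\,w(v\lambda t,\lambda x),\qquad\pi(t,x)=v^2\varpi(v\lambda t,\lambda x).
\]
Then $v\to0$ and $t_\lambda\to0$ as $\lambda\to\infty$, and $(V,\pi)$ solves the
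incompressible Euler equations on $[0,t_\lambda]$. Take $\rho_0=0$, $u_0=V(0)$
and $W_0=0$. For $\lambda\ge1$ we have
$\|U_0\|_{H^s}\le\|w_0\|_{H^s}\le\varepsilon$.

The assumed bounds keep $n$ in a fixed compact subset of $(0,\infty)$. Define $H$
by $H''=a$ and $H(n_\infty)=H'(n_\infty)=0$. The physical energy
$\int(\frac12n|u|^2+H(n)+\frac12|W|^2)\,dx$ has derivative $-\int n|u|^2dx$.
Hence $\|z(t)\|\lesssim\|V(0)\|\lesssim\lambda^{-s}$. Consider the relative
energy
\[
\mathcal R=\int\Big(\frac12n|u-V|^2+H(n)+\frac12|W|^2\Big)dx,\qquad\mathcal R(0)=0.
\]
From \eqref{EM}, $\dv V=0$ and the equation for $V$, we compute
\begin{align*}
\frac d{dt}\Big(\mathcal R-\int\rho\pi\,dx\Big)={}&-\int n|u|^2dx
-\int n(u-V)\cdot\big((u-V)\cdot\nabla V\big)\,dx\\
&-\int\rho(\partial_t\pi+V\cdot\nabla\pi)\,dx+\int n(E+u\times B+u)\cdot V\,dx.
\end{align*}
By scaling,
\begin{gather*}
\|V\|\lesssim\lambda^{-s},\qquad\|V\|_{L^\infty}\lesssim v,\qquad
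\|\nabla V\|_{L^\infty}\lesssim v\lambda,\\
\|\pi\|\lesssim v\lambda^{-s},\qquad
\|\partial_t\pi+V\cdot\nabla\pi\|\lesssim v^2\lambda^{1-s}.
\end{gather*}
Since $v\lambda t_\lambda=t^*$, it follows that for $t\le t_\lambda$,
\[
\mathcal R(t)\lesssim(v+t_\lambda)\lambda^{-2s}+v\lambda\int_0^t\mathcal R(\tau)\,d\tau.
\]
Gronwall's inequality gives $\mathcal R(t_\lambda)=o(\lambda^{-2s})$. Thus
$v^{-1}u(t_\lambda,\cdot/\lambda)\to w(t^*)$ in $L^2$. This rescaling preserves
the $\dot H^s$ norm, so by lower semicontinuity
\[
L<\|w(t^*)\|_{\dot H^s}\le\liminf_{\lambda\to\infty}\|u(t_\lambda)\|_{\dot H^s}\le L.
\]
This contradiction proves (ii). \qed

\end{document}
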